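\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{remark}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{prob}[thm]{Problem}
\newcommand{\inp}[2]{\left\langle #1, #2 \right\rangle}
\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\cl}[1]{\mathcal{#1}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title[The size of Feichtinger partitions]{The size of Feichtinger partitions and reproducing kernel Hilbert spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a sequence of unit vectors with Bessel bound $B$ is a union of at most $B+\log B+O(1)$ Riesz basic sequences. The leading term is optimal and is half of the best previous estimate. We also prove that $\lfloor B\rfloor+1$ sequences do not always suffice. In particular, the conjecture that projections with diagonal bounded by a constant less than $1/2$ can be $2$-paved is false. Finally, we construct one closed subspace of the Hardy space whose normalized kernel functions require, for every $B$, exactly as many Riesz basic sequences as arbitrary unit vectors do.
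\end{abstract}
\maketitle

\section{Introduction}

This paper is about the number of pieces needed in the Feichtinger conjecture, both for general vectors and for kernel functions. The conjecture asserts that a Bessel sequence whose norms are bounded below is a finite union of Riesz basic sequences. Lata and Paulsen \cite{LP} proved that it is equivalent to its special case for normalized kernel functions in the Hilbert spaces contractively contained in the Hardy space $H^2$. Marcus, Spielman and Srivastava \cite{MSS} later proved the conjecture by solving the Kadison--Singer problem. The following question remains.

\begin{prob}\label{prob}
For which $B$ and $r$ is every sequence of unit vectors with Bessel bound $B$ a union of $r$ Riesz basic sequences?
\end{prob}

We answer this up to an additive logarithmic term, and we show that the natural guess, $B<r$, is wrong for every $r\ge2$. We also show that the equivalences of Lata and Paulsen hold for each pair $(B,r)$, and that their family of spaces can be replaced by a single space. We first fix some terminology.

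All Hilbert spaces are complex, and $uu^*$ denotes the operator $x\mapsto\inp{x}{u}u$. A finite or countable family $\{f_i\}$ has {\bf Bessel bound} $B$ if $\sum f_if_i^*\le BI$. Equivalently, its {\bf Grammian} $G=(\inp{f_j}{f_i})$ satisfies $G\le BI$. The family has {\bf lower Riesz bound} $c$ if $G\ge cI$. A Bessel sequence with a positive lower Riesz bound is a {\bf Riesz basic sequence}. An {\bf $r$-partition with bound $c$} is a partition into $r$ subfamilies, possibly empty, each having lower Riesz bound $c$.

A Hilbert space $\cl H$ is {\bf contractively contained} in $H^2$ if it is a linear subspace of $H^2$ and the inclusion has norm at most one. We write $\widetilde k^{\cl H}_w$ for its normalized kernel function at a point $w$ of the unit disk $\bb D$, and we only consider points where the kernel function is nonzero. For $\cl H=H^2$ we write $\widetilde k_w$. Logarithms are natural.

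\begin{thm}\label{main}
There exist a closed subspace $\cl M$ of $H^2$ and an absolute constant $C$ with the following properties. For each real $B\ge1$ and each integer $r\ge2$, the following are equivalent:
\begin{itemize}
\item[(i)] every sequence of unit vectors with Bessel bound $B$ can be partitioned into $r$ Riesz basic sequences;
\item[(ii)] this holds for all such sequences of the form $\{P\widetilde k_{w_i}\}$, with $P$ a positive operator on $H^2$;
\item[(iii)] this holds for all such sequences of the form $\{\widetilde k^{\cl H}_{w_i}\}$, with $\cl H$ contractively contained in $H^2$;
\item[(iv)] this holds for all such sequences of the form $\{\widetilde k^{\cl M}_{w_i}\}$.
\end{itemize}
Moreover:
\begin{itemize}
\item[(a)] These statements are true if $r>B+\log B+C$. In this case there is an $r$-partition with bound
$$\left(1-\sqrt{\frac{B+\log B+C}{r}}\right)^2.$$
\item[(b)] They are true if $r\ge3$ and $B<1+r\frac{\sqrt r-1}{\sqrt r+1}$. For $r=2$ they are true for some $B>4/3$.
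\item[(c)] They are false if $B>r-\frac1{2r+1}$.
\end{itemize}
\end{thm}

Let $\beta_r$ be the supremum of the numbers $B$ for which (i) holds. To our knowledge, the best earlier estimates are
\begin{equation}\label{old}
\frac{r^2}{2r-1}\le\beta_r\le r.
\end{equation}
Theorem \ref{main} improves both of them for every $r\ge2$, and it gives
$$r-\log r-C\le\beta_r\le r-\frac1{2r+1}.$$
We do not determine $\beta_r$ exactly, and we leave the following open.

\begin{prob}
Is the sequence $r-\beta_r$ bounded?
\end{prob}

\section{History}

By the Rado--Horn theorem, unit vectors with Bessel bound $B$ can be partitioned into $\lceil B\rceil$ linearly independent sets \cite{CCLV}. Problem \ref{prob} asks how much of this survives when independence is required to be uniform. After \cite{MSS}, Bownik, Casazza, Marcus and Speegle \cite{BCMS} showed that $O(B)$ Riesz basic sequences suffice, and that two suffice if $B<4/3$.

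Sharper estimates have been stated in terms of paving. For a matrix $M$, let $M_A$ be the principal submatrix indexed by $A$. Leake and Ravichandran \cite{LR} proved the following.

\begin{thm}[Leake--Ravichandran]
Let $r\ge2$ and $0<\alpha\le(1-1/r)^2$. If a matrix $Q$ is a positive contraction with diagonal entries at most $\alpha$, then there is a partition $A_1,\dots,A_r$ with
$$\|Q_{A_a}\|\le\Big(\sqrt{\tfrac1r-\tfrac{\alpha}{r-1}}+\sqrt\alpha\Big)^2,\qquad 1\le a\le r.$$
\end{thm}

Taking $Q=I-G/B$ gives the first inequality in \eqref{old}, so about $2B$ sequences suffice.

In the other direction, Casazza, Edidin, Kalra and Paulsen \cite{CEKP} showed that projections with diagonal $1/2$ cannot be $2$-paved with a uniform constant less than one. Casazza, Fickus, Mixon and Tremain \cite{CFMT} gave explicit examples, and their construction shows that (i) fails for $B=r$. The diagonal $1/2$ was conjectured to be the exact threshold for $2$-paving; see \cite[Section 1]{LR}. In our notation the conjecture says that $\beta_2=2$, whereas Theorem \ref{main} gives $\beta_2\le9/5$.

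Recent work has concentrated on the estimate $\|\sum\pm v_iv_i^*\|\le c\sqrt\alpha$, where $\sum v_iv_i^*=I$ and $\|v_i\|^2\le\alpha$. Efficient algorithms for finding the signs appear in \cite{EJ,Ka}. According to \cite{Va}, Song and Yue have announced that the best constant satisfies $2\le c\le2.176$. This upper bound gives a nontrivial $2$-paving only when $\alpha<0.22$, a range already covered by \cite{BCMS}.

\section{Preliminary Results}

We start with the usual reduction to finite families; compare \cite{CCLV}.

\begin{prop}\label{finite}
If every finite subfamily of a Bessel sequence has an $r$-partition with bound $c$, then so does the sequence. Statement (i) of Theorem \ref{main} holds iff there is a $c>0$ such that every finite family of unit vectors with Bessel bound $B$ has an $r$-partition with bound $c$.
\end{prop}

\begin{proof}
The colorings that work for the first $n$ vectors form a decreasing sequence of nonempty closed subsets of the compact space $\{1,\dots,r\}^{\bb N}$. This proves the first assertion and one half of the second. If no $c$ exists, take a family that fails for each $c=1/k$, and place these families in mutually orthogonal spaces. Their union violates (i).
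\end{proof}

We shall use two published results. The first is in \cite[Sections 2 and 3]{LR}. The second is the main theorem of \cite{KLS}, applied to variables uniformly distributed on $\{0,1\}$. Throughout, $Z=\diag(z_1,\dots,z_n)$ and $\partial_i=\partial/\partial z_i$.

\begin{thm}[Leake--Ravichandran]\label{interlace}
Let $M$ be a Hermitian $n\times n$ matrix. The polynomial
$$x\mapsto(\partial_1\cdots\partial_n)^{r-1}\det(M+Z)^r\big|_{Z=xI}$$
has only real zeros. There is a partition $A_1,\dots,A_r$ of $\{1,\dots,n\}$ such that no eigenvalue of any $-M_{A_a}$ exceeds the largest of these zeros.
\end{thm}

\begin{thm}[Kyng--Luh--Song]\label{halve}
If $f_1,\dots,f_n$ are unit vectors and $T=\sum f_if_i^*$, then there is a set $A$ with $\|\sum_{i\in A}f_if_i^*-T/2\|\le2\|T\|^{1/2}$.
\end{thm}

Repeated halving is a well-known device; see \cite{NOU,Bo}. Here it lets us spread a family evenly along an interval.

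\begin{prop}\label{order}
There is an absolute constant $C_0\ge1$ with the following property. If $f_1,\dots,f_n$ are unit vectors and $T=\sum f_if_i^*\le BI$, then there are numbers $s_i\in(0,B]$ such that $T(s)=\sum_{s_i\le s}f_if_i^*$ satisfies
$$\Big\|T(s)-\frac sBT\Big\|\le C_0\sqrt{s+1},\qquad0\le s\le B.$$
\end{prop}

\begin{proof}
Put $m_l=2^{-l}B$ and choose $k$ with $1\le m_k<2$. Starting from the whole index set, halve $k$ times by Theorem \ref{halve}. We claim that each set $A$ of generation $l$ satisfies
$$\Big\|\sum_{i\in A}f_if_i^*-2^{-l}T\Big\|\le99\sqrt{m_l}.$$
This is trivial for $l=0$. If it holds for $A$, then $\|\sum_{i\in A}f_if_i^*\|\le100m_l$. So the error for either half of $A$ is at most $(99/2+20)\sqrt{m_l}\le99\sqrt{m_{l+1}}$.

List the sets of generation $k$ in the order of the binary tree, and let $s_i=jm_k$ on the $j$th set. Then $\{i:s_i\le s\}$ is a disjoint union of sets from distinct generations $l$, and the corresponding $m_l$ add up to a number in $(s-2,s]$. The norm in question is therefore at most $99\sqrt s/(1-2^{-1/2})+2$.
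\end{proof}

A real polynomial is {\bf real stable} if it does not vanish when all its variables lie in the open upper half-plane. The polynomial $\det(M+Z)$ is real stable for Hermitian $M$. Products, derivatives, real translations, identification of variables and substitution of real values give real stable polynomials or zero \cite{Wa}. A point $b\in\bb R^n$ is {\bf above the roots} of $p$ if $p(z)>0$ for all real $z\ge b$, coordinatewise. Put $\Phi_p^j=\partial_jp/p$. The next facts are standard in the barrier method of \cite{MSS}.

\begin{prop}\label{stable}
Let $b$ be above the roots of a real stable polynomial $p$. Then:
\begin{itemize}
\item[(i)] $\Phi^j_p(b+te_i)=c_0+\sum_{k\ge1}c_k/(t+\mu_k)$, where the numbers $-\mu_k<0$ are the zeros of $t\mapsto p(b+te_i)$ and all $c_k\ge0$;
\item[(ii)] $\Phi_p^j$ is nonnegative and nonincreasing in each variable on $\{z\ge b\}$;
\item[(iii)] $b$ is above the roots of every derivative of $p$, of any order, that is not identically zero.
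\end{itemize}
\end{prop}

\begin{proof}
Factoring $p$ as a polynomial in $z_j$ shows that $\Phi^j_p\ge0$ on $\{z\ge b\}$. It also shows that $\operatorname{Im}\Phi_p^j\le0$ when all variables are in the upper half-plane. By continuity, the real rational function $\Phi^j_p(b+te_i)$ has nonpositive imaginary part for $\operatorname{Im}t>0$. Hence it has the form $c_0-ct+\sum_{k\ge1}c_k/(t+\mu_k)$ with $c\ge0$ and $c_k\ge0$ for $k\ge1$. It is nonnegative for $t\ge0$, so $c=0$ and $c_0\ge0$. This gives (i), and applying (i) at each $z\ge b$ gives (ii). If $\partial_jp$ vanishes at some $z\ge b$, then by (ii) it vanishes on an orthant, and so identically. Iterating this gives (iii).
\end{proof}

For a positive definite $n\times n$ matrix $N$, define
\begin{equation}\label{phipsi}
\phi_i=(N^{-1})_{ii},\qquad\psi_i=\frac{\det N_{\{i+1,\dots,n\}}}{\det N_{\{i,\dots,n\}}}.
\end{equation}
The numbers $\psi_i$ depend on the order of the indices. The following estimate is what allows us to profit from a good order.

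\begin{prop}\label{root}
Let $N=M+\diag(\omega_1,\dots,\omega_n)$ be positive definite, with each $\omega_j$ real, and let
$$p=(\partial_1\cdots\partial_{i-1})^{r-1}\det(M+Z)^r.$$
Suppose that $b$ is above the roots of $p$ and that $b_j=\omega_j$ for $j\ge i$. Then $t\mapsto p(b+te_i)$ has degree $r$, and its zeros lie in $[-1/\psi_i,0)$.
\end{prop}

\begin{proof}
Consider the real stable polynomial
$$u(s,t)=p\big(b+s(e_1+\dots+e_{i-1})+te_i\big).$$
The degree of $p$ in $z_i$ is $r$. By Proposition \ref{stable}(iii), applied to $\partial_i^rp$, the polynomial $u(s,\cdot)$ has degree exactly $r$ for every $s\ge0$. Its zeros are negative, and the smallest one, $\lambda(s)$, is continuous on $[0,\infty)$.

The function $\lambda$ is algebraic, so it is analytic outside a finite set. If $\lambda'(s)>0$ at a point of analyticity, then moving $s$ slightly into the upper half-plane moves $\lambda(s)$ there as well. This contradicts stability. Hence $\lambda$ is nonincreasing.

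Now $p$ is affine in each of $z_1,\dots,z_{i-1}$, and the coefficient of their product is $(r!)^{i-1}\det((M+Z)_{\{i,\dots,n\}})^r$. Therefore, coefficientwise,
$$\lim_{s\to\infty}s^{1-i}u(s,t)=(r!)^{i-1}(\det N_{\{i,\dots,n\}})^r(1+\psi_it)^r.$$
It follows that $\lambda(0)\ge\lim_{s\to\infty}\lambda(s)=-1/\psi_i$.
\end{proof}

For the counterexample we need a property of the Rademacher functions. Give $\{-1,1\}^d$ its uniform probability measure, and let $\cl R_d\subseteq L^2(\{-1,1\}^d)$ be the span of the coordinate functions $x_1,\dots,x_d$.

\begin{prop}\label{rad}
Let $X\subseteq\{-1,1\}^d$ have measure $\rho$, and let $\epsilon>0$. Then $\int_X|u|^2\le(\rho+\epsilon)\|u\|^2$ for all $u$ in a subspace of $\cl R_d$ of codimension at most $2/\epsilon^2$.
\end{prop}

\begin{proof}
The matrix $(\int_Xx_jx_k)$ equals $\rho I+Y$, where $Y$ has zero diagonal. The functions $x_jx_k$, $j<k$, are orthonormal, so $\operatorname{tr}Y^2\le2$ by Bessel's inequality. Thus at most $2/\epsilon^2$ eigenvalues of $Y$ exceed $\epsilon$.
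\end{proof}

\section{Proof Of The Main Theorem}

All our positive results come from the next theorem. Its proof is the barrier argument of \cite{MSS} in the form developed in \cite{LR}, where the smallest zero is also exploited. The difference is that we bound this zero by Proposition \ref{root} rather than by the spectrum of the whole matrix.

\begin{thm}\label{crit}
Let $N$ be positive definite, let $r\ge2$, and let $\Omega=\diag(\omega_i)$ with all $\omega_i>0$. Suppose that
\begin{equation}\label{cond}
\omega_i(r\phi_i-\psi_i)\le\frac{(r-1)^2}r,\qquad1\le i\le n.
\end{equation}
Then there is a partition $A_1,\dots,A_r$ such that each $(N-\Omega)_{A_a}$ is positive definite.
\end{thm}

\begin{proof}
Put $M=N-\Omega$, and for $0\le i\le n$ put
$$p_i=(\partial_1\cdots\partial_i)^{r-1}\det(M+Z)^r,\qquad b^i=(0,\dots,0,\omega_{i+1},\dots,\omega_n).$$
Each $p_i$ is nonzero and real stable. We show by induction that $b^i$ is above the roots of $p_i$ and that $\Phi^j_{p_i}(b^i)\le r\phi_j$ for $j>i$. For $i=0$ this holds, with equality, because $N$ is positive definite.

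Assume the claim for $i-1$. By Proposition \ref{root},
$$f(t):=p_{i-1}(b^{i-1}+te_i)=\kappa\prod_{k=1}^r(t+\mu_k),$$
where $\kappa>0$ and $0<\mu_1\le\dots\le\mu_r\le1/\psi_i$. Since $\sum_k1/\mu_k=\Phi^i_{p_{i-1}}(b^{i-1})\le r\phi_i$, we have $\sum_{k<r}1/\mu_k\le r\phi_i-\psi_i$. The Cauchy--Schwarz inequality and \eqref{cond} now give $\sum_{k<r}\mu_k\ge r\omega_i$. Thus $\Sigma=\mu_1+\dots+\mu_r$ satisfies
\begin{equation}\label{gap}
\Sigma-r\omega_i\ge\mu_r.
\end{equation}

We have $p_i(b^{i-1}+te_i)=f^{(r-1)}(t)=\kappa(r-1)!(rt+\Sigma)$, and so $\Phi^i_{p_i}(b^{i-1})=r/\Sigma<1/\omega_i$. The polynomial $p_i$ is affine in $z_i$. Hence parts (ii) and (iii) of Proposition \ref{stable} give, for $z\ge b^{i-1}$,
$$p_i(z-\omega_ie_i)=p_i(z)\big(1-\omega_i\Phi^i_{p_i}(z)\big)>0.$$
So $b^i$ is above the roots of $p_i$.

For $j>i$, Proposition \ref{stable}(i) gives
$$\partial_jp_{i-1}(b^{i-1}+te_i)=c_0f(t)+\sum_{k=1}^rc_k\frac{f(t)}{t+\mu_k},\qquad c_k\ge0.$$
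Differentiate $r-1$ times, put $t=-\omega_i$, and divide by $p_i(b^i)$. By \eqref{gap},
$$\Phi^j_{p_i}(b^i)=c_0+\sum_{k=1}^r\frac{c_k}{\Sigma-r\omega_i}\le c_0+\sum_{k=1}^r\frac{c_k}{\mu_k}=\Phi^j_{p_{i-1}}(b^{i-1})\le r\phi_j.$$
This finishes the induction. In particular $p_n(x,\dots,x)>0$ for $x\ge0$, and Theorem \ref{interlace} provides the partition.
\end{proof}

\begin{cor}\label{vectors}
Let $\sum_{i=1}^ng_ig_i^*\le(1-\gamma)I$ with $\gamma>0$, and put
$$q_i=\Big\langle\Big(I-\sum_{j<i}g_jg_j^*\Big)^{-1}g_i,g_i\Big\rangle.$$
Suppose that $r\|g_i\|^2\ge1-\frac1r+q_i+\sigma_i$ with $\sigma_i>0$ for each $i$. Then there is a partition into $r$ sets $A$ such that, for all scalars $c_i$,
$$\Big\|\sum_{i\in A}c_ig_i\Big\|^2\ge\frac\gamma r\sum_{i\in A}\sigma_i|c_i|^2.$$
\end{cor}

\begin{proof}
Let $K$ be the Grammian of $\{g_i\}$ and let $N=(I-K)^{-1}$. Then $\phi_i=1-\|g_i\|^2$. By Jacobi's identity for complementary minors,
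$$\psi_i=\frac{\det(I-K)_{\{1,\dots,i\}}}{\det(I-K)_{\{1,\dots,i-1\}}}=\frac{\det(I-\sum_{j\le i}g_jg_j^*)}{\det(I-\sum_{j<i}g_jg_j^*)}=1-q_i.$$
Thus $r\phi_i-\psi_i\le(r-1)^2/r-\sigma_i$, and \eqref{cond} holds with $\omega_i=1+\sigma_i/r$. Since $N-I=K(I-K)^{-1}\le K/\gamma$, the conclusion follows from Theorem \ref{crit}.
\end{proof}

The number $q_i$ is small as long as the vectors that come after $g_i$ have substantial mass in every direction. We arrange this by Proposition \ref{order}, and we compensate for $q_i$ by giving later vectors slightly larger weights. The total extra weight is a harmonic sum, which accounts for the logarithm.

\begin{thm}\label{upper}
There is an absolute constant $C$ such that, if $r>B':=B+\log B+C$, then any unit vectors $f_1,\dots,f_n$ with Bessel bound $B$ have an $r$-partition with bound $(1-\sqrt{B'/r})^2$.
\end{thm}

\begin{proof}
Take $s_i$ from Proposition \ref{order} and renumber so that $s_1\ge\dots\ge s_n$. Put $a=4C_0^2$ and
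$$h(s)=(s+a)^{-1}+2C_0(s+a)^{-3/2},\qquad s\ge0.$$
Since $(1-y)(1+2y)\ge1$ for $y=C_0/\sqrt{s+a}\le1/2$, we have
\begin{equation}\label{h}
1/h(s)\le s+a-C_0\sqrt{s+1}.
\end{equation}
Also $h$ is decreasing, and integration by parts gives
\begin{align*}
\sum_ih(s_i)f_if_i^*&=h(B)T+\int_0^B|h'(s)|T(s)\,ds\\
&\le\Big(\int_0^Bh(s)\,ds+C_0\int_0^\infty|h'(s)|\sqrt{s+1}\,ds\Big)I\\
&\le(\log B+C_1)I,
\end{align*}
with $C_1$ absolute. Let $C=C_1+a+1$ and $R=\sqrt{rB'}$, so that $B'<R<r$. Define
$$g_i=\Big(\frac{1+h(s_i)}R\Big)^{1/2}f_i.$$
Then $\sum g_ig_i^*\le(1-\gamma)I$ with $\gamma=1-B'/R$.

For $0\le s<s_i$ we have
$$\sum_{j<i}f_jf_j^*\le T-T(s)\le(B-s+C_0\sqrt{s+1})I.$$
Letting $s\to s_i$ and using \eqref{h}, we obtain
$$R\Big(I-\sum_{j<i}g_jg_j^*\Big)\ge\big(1+a+s_i-C_0\sqrt{s_i+1}\big)I\ge\Big(1+\frac1{h(s_i)}\Big)I.$$
Hence $q_i\le h(s_i)$. Corollary \ref{vectors} therefore applies with $\sigma_i=(r-R)\|g_i\|^2$, because $r\|g_i\|^2-\sigma_i=1+h(s_i)$. For the unit vectors $f_i$ it gives the bound $\gamma(r-R)/r=(1-\sqrt{B'/r})^2$.
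\end{proof}

For $r=2$ we choose the order by means of maximal cuts instead.

\begin{thm}\label{two}
For all sufficiently small $\tau>0$, every finite family of unit vectors with Bessel bound $B=\frac43+\tau^2$ has a $2$-partition with bound $\tau^3$.
\end{thm}

\begin{proof}
All implied constants below are absolute. Let the family be $\{f_i\}$, with Grammian $G$. Put $a_{ij}=|\inp{f_i}{f_j}|^2$ for $i\ne j$ and $a_{ii}=0$. Write $a_i(X)=\sum_{j\in X}a_{ij}$ and $d_i=\sum_ja_{ij}$, so that $d_i\le B-1$.

Any set $X$ of indices splits into two parts such that, for each $i\in X$, the part not containing $i$ carries at least half of $a_i(X)$. To see this, maximize the total weight between the parts. Split the whole index set in this way into $X_0$ and $X$, and then split $X$ into $X_1$ and $X_2$. Number the indices so that $X_2$ comes first and $X_0$ last. Put $u_i=3k/4$ for $i\in X_k$, and
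$$\ell_i=\sum_{j>i}a_{ij},\qquad D_i=\sum_ja_{ij}(u_i-u_j)\le\tfrac32d_i,\qquad w_i=\tau(1+\tau u_i).$$
We shall apply Theorem \ref{crit} to $N=G+\diag(w_i)$ and $\omega_i=(1+\tau^2)w_i$. Since $\omega_i-w_i\ge\tau^3$, it is enough to prove
\begin{equation}\label{goal}
w_i(2\phi_i-\psi_i)\le\tfrac12-\tfrac\tau{64}+O(\tau^2).
\end{equation}

Let $S=I+\sum_jw_j^{-1}f_jf_j^*$. The Woodbury identity and the Cauchy--Schwarz inequality give
$$1-w_i\phi_i=\frac{\inp{S^{-1}f_i}{f_i}}{w_i}\ge\frac1{w_i\inp{Sf_i}{f_i}}=\frac1{1+d_i+\tau+\tau D_i+O(\tau^2)}.$$
As $1/y\ge\frac34-\frac9{16}(y-\frac43)$ for $y>0$, it follows that
\begin{equation}\label{phi}
2w_i\phi_i\le\tfrac12+\tfrac98\big(d_i-\tfrac13+\tau+\tau D_i\big)+O(\tau^2).
\end{equation}

Next let $T=\sum_{j>i}f_jf_j^*$. From $T\le BI-f_if_i^*$ we get $T(BI-f_if_i^*)^{-1}T\le T$. Evaluating at $f_i$ gives $\|Tf_i\|^2\le B\ell_i-\ell_i^2/(B-1)$. The number $1/\psi_i$ is the minimum of $\inp{Nc}{c}$ over vectors with $c_i=1$ and $c_j=0$ for $j<i$. Choose $c_j=-\theta\inp{f_i}{f_j}$ for $j>i$, where $\theta=3/(4-9\ell_i)$. This gives
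$$\frac1{\psi_i}\le\|f_i-\theta Tf_i\|^2+O(\tau)\le1-\frac{3\ell_i}{4-9\ell_i}+O(\tau).$$
Consequently
\begin{equation}\label{psi}
\psi_i\ge1+\frac{3\ell}{4-12\ell}-O(\tau)\qquad\text{for }0\le\ell\le\min(\ell_i,\tfrac14).
\end{equation}

If $d_i<\frac13-2\tau$, then \eqref{phi} alone gives \eqref{goal}. Otherwise $\frac13-2\tau\le d_i\le\frac13+\tau^2$, and by \eqref{phi} it suffices to check that
$$\tfrac98(1+D_i)-\psi_i\le-\tfrac1{64}+O(\tau).$$
We do this using \eqref{psi}, omitting errors $O(\tau)$.
\begin{itemize}
\item If $i\in X_0$, then $D_i\le-\frac18$ and $\psi_i\ge1$. The left side is at most $-\frac1{64}$.
\item If $\ell_i\ge\frac14$, then $D_i\le\frac12$ and $\psi_i\ge\frac74$. The left side is at most $-\frac1{16}$. This covers $i\in X_2$, because there $\ell_i\ge\frac34d_i$.
\item If $i\in X_1$ and $\ell_i<\frac14$, let $y=a_i(X_0)$, so that $\frac16\le y\le\ell_i$. Then $D_i\le\frac34y-\frac38(\frac13-y)$ and $\psi_i\ge1+\frac32y$. The left side is at most $-\frac1{64}-\frac{15}{64}y$.
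\end{itemize}
This proves \eqref{goal}.
\end{proof}

We turn to the counterexample. Its building block is a set of $2r-1$ vectors in a plane. In any partition of this set into $r$ independent sets, exactly one part fails to span the plane. We stack many layers of such planes, so that the resulting small loss is repeated at each layer.

\begin{thm}\label{lower}
Let $r\ge2$ and $B>r-\frac1{2r+1}$. For every $c>0$ there is a finite family of unit vectors with Bessel bound $B$ that has no $r$-partition with bound $c$.
\end{thm}

\begin{proof}
Put $n=2r-1$ and let $\zeta$ be a primitive $n$th root of unity. The hypothesis on $B$ says that $\frac1n(\frac r{r+1}+1)>\frac1B$. So we can fix $m>0$ and $\eta>0$ with
\begin{equation}\label{m}
\frac1n\Big(\frac r{r+1}+\frac m{m+1}(1-\eta)\Big)\ge\frac1B.
\end{equation}
Let $\delta=r/(m+r)$. Since $r>1$, we can fix $\epsilon>0$ with
$$\theta:=(1+m)\,\delta\,\Big(\frac1r+\epsilon\Big)<1.$$
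Choose $L\ge1$ with $B(m+r)\theta^L<c$. Then choose an even integer $d_L>4L/\epsilon^2$ with $d_L2^{-d_L}\le\eta$.

We construct Hilbert spaces
$$V_0\supseteq E_0\supseteq V_1\supseteq E_1\supseteq\dots\supseteq V_L\supseteq E_L\supseteq V_{L+1}=\{0\},$$
with $\dim V_l=2\dim E_l=d_l$. Take any $V_L\supseteq E_L$ of these dimensions and any orthonormal basis $\{e_{L,k}\}_k$ of $E_L$. Given $V_{l+1}$, with $l<L$, identify it isometrically with the subspace $\cl R_{d_{l+1}}$ of $E_l=L^2(\{-1,1\}^{d_{l+1}})$. Let $\{e_{l,k}\}_k$ be the normalized indicator functions of the points of this cube, and let $V_l\supseteq E_l$ have twice the dimension of $E_l$. For $l<L$ the projection of $e_{l,k}$ onto $V_{l+1}$ has squared norm $d_{l+1}2^{-d_{l+1}}\le\eta$. For $l=L$ this projection is zero.

Let $\{e'_{l,k}\}_k$ be an orthonormal basis of $V_l\ominus E_l$, and define the vectors of level $l$, $0\le l\le L$, by
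$$v_{l,k,j}=\frac{(1+m)^{l/2}}{\sqrt n}\big(\sqrt m\,e_{l,k}+\sqrt r\,\zeta^je'_{l,k}\big),\qquad1\le j\le n.$$
Because $\sum_j\zeta^j=0$,
\begin{equation}\label{level}
\sum_{k,j}v_{l,k,j}v_{l,k,j}^*=(1+m)^l\big(mP_{E_l}+rP_{V_l\ominus E_l}\big),
\end{equation}
where $P_E$ is the orthogonal projection onto $E$. Write $i=(l,k,j)$ and $S=I+\sum_iv_iv_i^*$. By \eqref{level}, $S$ acts as the scalar $(1+m)^l(1+r)$ on $V_l\ominus E_l$, and as the scalar $(1+m)^{l+1}$ on $E_l\ominus V_{l+1}$. The vectors $g_i=S^{-1/2}v_i$ have Bessel bound one. Keeping only their components in these two subspaces, we see from \eqref{m} that $\|g_i\|^2\ge1/B$. So the unit vectors $f_i=g_i/\|g_i\|$ have Bessel bound $B$.

Suppose that $A_1,\dots,A_r$ is an $r$-partition of $\{f_i\}$ with bound $c$. Since $S\ge I$, it is an $r$-partition of $\{v_i\}$ with bound $c/B$. For fixed $(l,k)$, the $2r-1$ vectors $v_{l,k,j}$ lie in a plane, and any two of them span it. No part contains three of them. So one part contains exactly one, and every other part contains two.

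Let $X_{a,l}$ be the set of $k$ for which $A_a$ is the exceptional part, and let $\rho_{a,l}$ be the proportion of such $k$. Then $\sum_a\rho_{a,l}=1$. Fix $a$ with $\sum_{l<L}\rho_{a,l}\le L/r$.

Let $\Pi_l$ be the orthogonal projection of $V_l$ onto the complement, in $V_l$, of the span of the level $l$ vectors in $A_a$. The squared distance from $e_{l,k}$ to the line through any $v_{l,k,j}$ is $\delta$. Hence
$$\|\Pi_lu\|^2=\delta\sum_{k\in X_{a,l}}|\inp{u}{e_{l,k}}|^2,\qquad u\in E_l.$$
By Proposition \ref{rad}, for each $l<L$ there is a subspace $U_l\subseteq V_{l+1}$, of codimension at most $2/\epsilon^2$, on which $\|\Pi_lu\|^2\le\delta(\rho_{a,l}+\epsilon)\|u\|^2$.

The level $L$ vectors in $A_a$ span a space $Y$ of dimension at least $d_L/2>2L/\epsilon^2$. For $u_L\in Y$, define $u_l=\Pi_lu_{l+1}\in V_l$ for $l=L-1,\dots,0$. The requirements $u_{l+1}\in U_l$ impose at most $2L/\epsilon^2$ linear conditions on $u_L$, so they hold for some $u_L\ne0$. By the inequality of arithmetic and geometric means,
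$$\|u_0\|^2\le\delta^L\prod_{l<L}(\rho_{a,l}+\epsilon)\,\|u_L\|^2\le\delta^L\Big(\frac1r+\epsilon\Big)^L\|u_L\|^2.$$
Each $u_l-u_{l+1}$ is a combination of level $l$ vectors in $A_a$. Thus $u_0=\sum_{i\in A_a}c_iv_i$, where the terms of level $L$ add up to $u_L$. By \eqref{level}, $0<\|u_L\|^2\le(1+m)^L(m+r)\sum|c_i|^2$. Therefore
$$\Big\|\sum_{i\in A_a}c_iv_i\Big\|^2\le(m+r)\theta^L\sum|c_i|^2<\frac cB\sum|c_i|^2,$$
which is a contradiction.
\end{proof}

It remains to pass to kernel functions. Fix the points $\xi_i=1-2^{-i}$, $i\in\bb N$. They satisfy Carleson's condition, so $\{\widetilde k_{\xi_i}\}$ is a Riesz basic sequence in $H^2$ \cite{ShSh}. Let $\kappa>0$ be a lower Riesz bound for it. The next result combines the construction in \cite[Theorem 4.1]{LP} with the standard dilation of a positive contraction to a projection.

\begin{prop}\label{real}
For every positive contraction $Q$ on $\ell^2$ there is an orthogonal projection $P$ on $H^2$ such that $\{P\widetilde k_{\xi_i}\}$ has Grammian $\kappa Q$.
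\end{prop}

\begin{proof}
Let $\cl K$ be the closed span of $\{\widetilde k_{\xi_i}\}$. The map $W:\cl K\to\ell^2$ with $W\widetilde k_{\xi_i}=e_i$ satisfies $\|W\|^2\le1/\kappa$. So $R=\kappa W^*QW$ is a positive contraction on $\cl K$. The space $\cl K^\perp$ consists of the multiples of a Blaschke product and is infinite dimensional. We may thus identify $H^2=\cl K\oplus\cl K^\perp$ with $\cl K\oplus\cl K$ and put
$$P=\begin{pmatrix}R&(R-R^2)^{1/2}\\(R-R^2)^{1/2}&I-R\end{pmatrix}.$$
This is a projection, and $\langle P\widetilde k_{\xi_j},P\widetilde k_{\xi_i}\rangle=\langle R\widetilde k_{\xi_j},\widetilde k_{\xi_i}\rangle=\kappa\inp{Qe_j}{e_i}$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{main}.}
Let $G_1,G_2,\dots$ list all finite positive semidefinite matrices with unit diagonal whose entries have rational real and imaginary parts. Apply Proposition \ref{real} to $Q=\bigoplus_kG_k/\|G_k\|$, and let $\cl M$ be the range of the resulting projection $P$. The kernel functions of $\cl M$ are the images under $P$ of those of $H^2$. Hence the Grammian of $\{\widetilde k^{\cl M}_{\xi_i}\}$ is the block diagonal matrix $\bigoplus_kG_k$.

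Clearly (i) implies (ii) and (iii), and (iii) implies (iv).

Assume (ii), and let $G$ be the Grammian of a sequence as in (i). We may suppose that the sequence is infinite, by adjoining orthonormal vectors. Apply Proposition \ref{real} to $G/B$ and multiply the projection by $\sqrt{B/\kappa}$. This gives a sequence as in (ii) with Grammian $G$, and (i) follows.

Assume (iv), and apply it to the points $\xi_i$ that belong to blocks with $\|G_k\|\le B$. We obtain one $c>0$ such that all these blocks have $r$-partitions with bound $c$. In each size, these blocks are dense among the Grammians $G$ of unit vectors with Bessel bound $B$. Indeed, if $B=1$, then $G=I$. If $B>1$ and $0<t<1$, then $(1-t)G+tI$ is positive definite with norm less than $B$, so its off-diagonal entries can be perturbed to rational ones. A finite set has only finitely many partitions, so the bound $c$ passes to limits. Proposition \ref{finite} now gives (i).

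By the same proposition, (a) follows from Theorem \ref{upper}, (c) follows from Theorem \ref{lower}, and the case $r=2$ of (b) follows from Theorem \ref{two}.

Finally, let $r\ge3$ and $w=r/(\sqrt r+1)-1>0$. Given finitely many unit vectors $f_i$ with Bessel bound $B$, put $g_i=f_i/\sqrt{B+w}$ and $\gamma=w/(B+w)$. Since
$$(B+w)I-\sum_{j<i}f_jf_j^*\ge wI+f_if_i^*,$$
we have $q_i\le1/(1+w)=1/\sqrt r+1/r$. So Corollary \ref{vectors} applies with
$$\sigma_i=\sigma:=\frac r{B+w}-1-\frac1{\sqrt r},$$
provided that $\sigma>0$. This is exactly the condition $B<1+r\frac{\sqrt r-1}{\sqrt r+1}$. The vectors $f_i$ then have an $r$-partition with bound $w\sigma/r$, and Proposition \ref{finite} gives the rest of (b). \qed

\section{Analysis Of The New Bounds}

We first restate the results in terms of paving. Call a class of finite matrices {\bf $r$-pavable} if there is an $\epsilon>0$ such that each $Q$ in the class admits a partition $A_1,\dots,A_r$ with all $\|Q_{A_a}\|\le1-\epsilon$. The following correspondence is standard; compare \cite{BCMS}.

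\begin{prop}\label{pave}
Let $B>1$. Statement (i) of Theorem \ref{main} holds iff the orthogonal projections with diagonal entries at most $1-1/B$ are $r$-pavable.
\end{prop}

\begin{proof}
If $Q$ is such a projection, then $I-Q$ is the Grammian of a family with Bessel bound one and squared norms at least $1/B$. The normalized family has Bessel bound $B$, and an $r$-partition of it with bound $c$ gives $\|Q_{A_a}\|\le1-c/B$.

Conversely, let $G$ be the Grammian of finitely many unit vectors with Bessel bound $B$. Then $I-G/B$ is the Grammian of vectors $u_i$ in a finite-dimensional space, with $\sum u_iu_i^*\le I$ and $\|u_i\|^2=1-1/B$. Adjoin finitely many vectors of no greater norm to make the sum equal to $I$. The enlarged Grammian is a projection with $I-G/B$ as a corner. Paving it gives an $r$-partition of the original vectors with bound $B\epsilon$. In both directions, Proposition \ref{finite} completes the argument.
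\end{proof}

\begin{cor}\label{weaver}
The projections with diagonal entries at most $\alpha$ are $2$-pavable for some $\alpha>1/4$, and for no $\alpha>4/9$.
\end{cor}

\begin{proof}
Combine Proposition \ref{pave} with parts (b) and (c) of Theorem \ref{main}.
\end{proof}

\begin{remark}
Weaver's statement $KS_2$ \cite{We}, with constant $\eta$, amounts to $2$-pavability for $\alpha=1/\eta$. The infimum of the admissible $\eta$ was known to lie in $[2,4]$ by \cite{CEKP,BCMS}. Corollary \ref{weaver} places it in $[9/4,4)$. Our counterexample uses complex scalars, and we make no claim about the real case.
\end{remark}

\begin{remark}
The constant $C$ produced by our proof is large, so for small $r$ part (b) is more useful than part (a). For every $r\ge3$ it exceeds the lower bound in \eqref{old}, since
$$1+r\frac{\sqrt r-1}{\sqrt r+1}-\frac{r^2}{2r-1}=\frac{(\sqrt r-1)(r-\sqrt r-1)^2}{(\sqrt r+1)(2r-1)}.$$
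For instance, it gives $\beta_{100}>82$, where \eqref{old} gives about $50.25$.
\end{remark}

\begin{remark}
Given $n$ unit vectors with Bessel bound $B<r$, the restricted invertibility theorem of Spielman and Srivastava \cite{SpSr} selects $\lfloor n/r\rfloor$ of them with lower Riesz bound $(1-\sqrt{B/r})^2$. Part (a) shows that, once $B$ is replaced by $B+\log B+C$, this bound can be achieved on all $r$ parts of a partition simultaneously.
\end{remark}

\begin{ex}
Let $E$ be a subset of the unit circle with normalized measure $\mu>0$. The functions $\mu^{-1/2}z^k$, $k\in\bb Z$, are unit vectors in $L^2(E)$ with Bessel bound $1/\mu$. So they can be partitioned into at most $1/\mu+\log(1/\mu)+C+1$ Riesz basic sequences.
\end{ex}

To summarize, the following hold for unit vectors with Bessel bound $B$. They hold equally for normalized kernel functions in the single subspace $\cl M$ of $H^2$.
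\begin{itemize}
\item In the worst case, the number of Riesz basic sequences required is $B+O(\log B)$ as $B\to\infty$ (Theorems \ref{upper} and \ref{lower}).
\item If $r-\frac1{2r+1}<B<r$, then $\lfloor B\rfloor+1=r$ sequences do not always suffice (Theorem \ref{lower}).
\item The threshold for two sequences satisfies $4/3<\beta_2\le9/5$ (Theorems \ref{two} and \ref{lower}).
\end{itemize}

\end{document}
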